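# Optimal zero-inertia limits for aggregation models with alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-inertia limit of the Cucker–Smale model with attraction and repulsion, in the absence of linear friction. Fetecau, Sun and Tan proved convergence, without a rate, for smooth potentials and positive, slowly decaying influence functions. We obtain the optimal rate $O(\epsilon)$ for ill-prepared data, and we allow compactly supported influence functions as long as the swarm is connected. For regular potentials the rate holds in $W_\infty$. For repulsive Riesz singularities of every order $0\le s<d$ it holds in a negative Sobolev norm, up to a translation that can be omitted if the potential is confining or the influence function decays no faster than $1/|x|$. The estimates also apply to the $N$-particle system. We construct smooth solutions of the limiting equation in the whole Riesz range, and global ones for Coulomb repulsion.

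## 1. Introduction

Swarming models commonly combine repulsion, attraction and alignment of velocities. For $N$ individuals of mass $\epsilon\in(0,1]$ in $\mathbb R^d$, these interactions lead to

$$
\dot x_i=v_i,\qquad \epsilon\dot v_i=\frac1N\sum_{j\ne i}\phi(x_i-x_j)(v_j-v_i)-\frac1N\sum_{j\ne i}\nabla K(x_i-x_j),\tag{1.1}
$$

with an even influence function $\phi$ and an even potential $K$. The associated kinetic equation is

$$
\epsilon(\partial_tf_\epsilon+v\cdot\nabla_xf_\epsilon)=\nabla_v\cdot\Big(f_\epsilon\Big[\int\phi(x-x')(v-v')f_\epsilon(t,dx',dv')+\nabla K*\rho_\epsilon\Big]\Big),\tag{1.2}
$$

where $\rho_\epsilon$ is the spatial marginal of $f_\epsilon$. The total momentum is conserved, and we take it to be zero. Formally, letting $\epsilon\to0$ gives

$$
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad \mathcal A_\rho u=-\nabla K*\rho,\qquad\int\rho u=0,\tag{1.3}
$$

where $\mathcal A_\rho w=\Phi w-\phi*(\rho w)$ and $\Phi=\phi*\rho$.

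Fetecau, Sun and Tan [FST, Theorems 2.4, 4.1, 4.5] justified this limit for compactly supported data, extending work on models with friction [Ja, FS]. They assume that $\nabla K\in W^{1,\infty}$ and that $\phi$ is radial, Lipschitz, positive and non-increasing, with $\int_0^\infty\phi=\infty$. Their proof is by compactness and gives no rate. These hypotheses exclude finite interaction ranges, as well as the three potentials used in their simulations.

The later quantitative results known to us all add a friction force $-\gamma v$ [CC1, CC2, Ch, CJu, HLW]. The closest is that of Carrillo and Choi [CC2], which treats particles with alignment and regular or Coulomb/Riesz forces. It requires $\gamma$ to be large, and gives the rate $\epsilon$ for well-prepared velocities and $\sqrt\epsilon$ for general ones. Without friction, only relative velocities of communicating individuals are damped. For singular forces we also have no uniform bound on the support of $f_\epsilon$, so this damping can degenerate.

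Throughout, $\phi$ is even, bounded, nonnegative and $L$-Lipschitz, with $\phi(0)>0$. We consider two classes of even potentials.

**(R)** $\nabla K$ is locally Lipschitz.

**(S)** $K=g+W$, where $g$ is a positive multiple of $|x|^{-s}$ with $0<s<d$, or of $-\log|x|$ (the case $s=0$), and $W,\phi\in C^\infty$. Moreover, for some $\theta\in\{0,1\}$ and $C_0>0$,

$$
|\nabla K|\le C_0\big(K+C_0\langle x\rangle^\theta\big)\ \text{ for }|x|\ge1,\qquad\text{and}\qquad \phi\ge (C_0\langle x\rangle)^{-1}\ \text{ if }\theta=1 .
$$

Here $\langle x\rangle=(1+|x|^2)^{1/2}$. The case $\theta=0$ imposes no lower bound on $\phi$ and includes Riesz repulsion with power-law attraction. The case $\theta=1$ includes every $K$ whose gradient is bounded at infinity. We sometimes use the far-field condition

**(F)** $\theta=1$, or $\liminf_{|x|\to\infty}K(x)/|x|>0$.

Our main results are Theorems 4.1 and 4.2. Let $f_0$ be a fixed initial datum, with velocities that need not be close to $u$. On every compact subinterval of the life span of the solution of (1.3), they give

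$$
W_\infty(\rho_\epsilon,\rho)\le C\epsilon\ \text{ under (R)},\qquad \|\rho_\epsilon-\rho\|_{H^{-m}}\le C\epsilon\ \text{ under (S) and (F)}.
$$

Without (F), the second bound holds after a translation of size $O(\sqrt\epsilon)$. Under (S) the limiting density is smooth, while $f_\epsilon$ may be any finite-energy solution in the sense of Definition 3.1. Empirical measures of (1.1) are included, with an additional error measuring the initial discretization.

We use the modulated energy of Duerinckx and Serfaty [Du, Se] and the commutator estimates of [NRS, HRS]. As in [CC2], we combine it with a modulated kinetic energy and a transport distance. The new steps are to localize the modulation near the limiting swarm, to keep the energy of the escaping mass as a positive term, and to work in a frame in which the dissipation is coercive. Moving frames are familiar from the relative entropy theory of shocks [LV], and connectivity from short-range flocking [MPT]. The passage from $\sqrt\epsilon$ to $\epsilon$ uses the adjoint linearized flow, a device from the theory of fluctuations (see the discussion in [HRS]).

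Section 2 constructs solutions of (1.3). Section 3 proves bounds that are uniform in $\epsilon$ and $N$, and Section 4 passes to the limit. Section 5 shows that the rate and the time interval are optimal, and lists what remains open.

## 2. Solutions of the macroscopic equation

In this section a spectral gap replaces the pointwise lower bound on $\phi$ used in [FST].

### 2.1 The spectral gap and regular potentials

A compact set $S$ is *$\phi$-connected* if any two of its points are joined by a finite chain $x_0,\dots,x_n\in S$ with $\phi(x_i-x_{i-1})>0$. This is automatic if $\phi>0$ or if $S$ is connected. For a compactly supported probability measure $\rho$, let $\lambda(\rho)$ be the largest number $\lambda$ such that

$$
\Phi\ge\lambda\ \text{ on }\operatorname{supp}\rho,\qquad \int w\cdot\mathcal A_\rho w\,d\rho\ge\lambda\int|w|^2d\rho\quad\text{whenever }\int w\,d\rho=0 .
$$

For a bounded random variable $X$, put $\mathcal A_XZ=\mathbb E'[\phi(X-X')(Z-Z')]$, where primes denote an independent copy.

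**Proposition 2.1.** *Let $X,\tilde X$ be bounded random variables on one probability space, with laws $\rho,\tilde\rho$.*

*(a) $\lambda(\rho)>0$ if and only if $\operatorname{supp}\rho$ is $\phi$-connected.*

*(b) If $Z\in L^2$ has mean zero, then $\mathbb E[Z\cdot\mathcal A_XZ]=\frac12\mathbb E\mathbb E'[\phi(X-X')|Z-Z'|^2]\ge\lambda(\rho)\mathbb E|Z|^2$.*

*(c) $|\lambda(\rho)-\lambda(\tilde\rho)|\le2L\|X-\tilde X\|_\infty$.*

*Proof.* (a) Since $\phi(0)>0$, the function $\Phi$ has a positive minimum on the support. On $L^2(\rho)$, the nonnegative operator $\mathcal A_\rho$ is multiplication by $\Phi$ plus a compact operator. Hence it has a gap exactly when its kernel consists of constants. An element $w=\phi*(\rho w)/\Phi$ of the kernel is continuous on the support, and $w(x)=w(y)$ whenever $\phi(x-y)>0$ there. So connectedness makes $w$ constant. Conversely, chain classes are relatively open, and their indicators lie in the kernel.

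(b) Write $Z=\mathbb E[Z|X]+Z^\perp$. This orthogonal splitting is preserved by $\mathcal A_X$, and $\mathcal A_XZ^\perp=\Phi(X)Z^\perp$.

(c) Use (b), the identity $\frac12\mathbb E\mathbb E'|Z-Z'|^2=\mathbb E|Z|^2$, and $|\phi(X-X')-\phi(\tilde X-\tilde X')|\le2L\|X-\tilde X\|_\infty$. ∎

As in [FST], a solution of (1.3) is the push-forward of $\rho_0$ by the flow of $u$.

**Theorem 2.2 (Regular potentials).** *Assume (R), and let $\rho_0$ be a probability measure with compact $\phi$-connected support. Then (1.3) has a unique maximal solution with $\lambda(\rho(t))>0$, defined on an interval $[0,T^*)$. If $T^*<\infty$, then $\operatorname{diam}\operatorname{supp}\rho(t)+1/\lambda(\rho(t))$ is unbounded.*

*Proof.* The force $F[X]=-\mathbb E'\nabla K(X-X')$ has mean zero, because $K$ is even. If the law of $X$ has gap $\lambda>0$, then $\mathcal A_XZ=F$ has a unique mean-zero solution, and

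$$
\|Z\|_2\le\lambda^{-1}\|F\|_2,\qquad \|Z\|_\infty\le\lambda^{-1}\big(\|F\|_\infty+\|\phi\|_\infty\|Z\|_2\big).
$$

The maps $X\mapsto\mathcal A_X$ and $X\mapsto F[X]$ are Lipschitz on bounded subsets of $L^\infty(\rho_0)$. So is $X\mapsto\mathcal A_X^{-1}F[X]$, wherever the gap is bounded below. Apply Picard's theorem to $\dot X=\mathcal A_X^{-1}F[X]$ with $X(0)=\mathrm{id}$.

This equation is equivalent to (1.3). Indeed $\dot X=u(t,X)$, where $u=(\phi*(\rho u)-\nabla K*\rho)/\Phi$ is Lipschitz near the support. The continuation criterion follows because the centre of mass is conserved. ∎

### 2.2 Riesz potentials

We need a variant of the invertible operator introduced in [FST]. Suppose that $\rho$ is supported in a closed ball $B$ and that $\lambda(\rho)\ge\lambda>0$. Fix a smooth function $\vartheta\ge\lambda/4$ with $\vartheta(r)=r$ for $r\ge\lambda/2$, and define on $C(B)$

$$
\mathcal Mw=\vartheta(\Phi)w-\phi*(\rho w)+\int\rho w .
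$$

This operator is Fredholm of index zero. Pairing $\mathcal Mw=0$ with $\rho w$ shows that $w$ vanishes on the support, and then everywhere. So $\mathcal M$ is invertible, and its inverse depends smoothly on $\rho$. If $\int F\rho=0$, then $w=\mathcal M^{-1}F$ satisfies $\int\rho w=0$ and

$$
w=\frac{F+\phi*(\rho w)}{\vartheta(\Phi)},\qquad\|w\|_{L^2(\rho)}\le\frac{\|F\|_{L^2(\rho)}}\lambda,\qquad\mathcal A_\rho w=F\ \text{ where }\Phi\ge\frac\lambda2 .\tag{2.1}
$$

Next, let $\zeta\in C_c^\infty$ be a radial cutoff with $0\le\zeta\le1$ and $\zeta=1$ near $0$. Set $\widehat G=(1-\zeta)\widehat g$ and $\widehat G_n=\zeta(\cdot/n)\widehat G$. Then $K=G+\tilde W$ with $\tilde W$ smooth. The smooth kernels $G_n$ are bounded in $L^1$, and the $\widehat G_n$ are nonnegative and bounded in the symbol class $S^0$.

We use two standard facts [Hö, §18.1 and §18.6]. The first is the Fefferman–Phong inequality.

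- **(P1)** If $p\in S^2$ and $p\ge0$, then $\operatorname{Re}\langle p(x,D)f,f\rangle\ge-C\|f\|_{L^2}^2$.
- **(P2)** If $p\in S^{2j+1}$ is real, $j\in\{0,1\}$, then $|\operatorname{Re}\langle ip(x,D)f,f\rangle|\le C\|f\|_{H^j}^2$.

The constants involve finitely many symbol seminorms. From now on, $m_0$ is a sufficiently large integer depending only on $d$.

**Theorem 2.3 (Riesz potentials).** *Assume (S), and let $\rho_0\in C_c^\infty$ be a probability density with $\phi$-connected support. Then (1.3) has a unique maximal smooth, compactly supported solution with $\lambda(\rho(t))>0$, defined on an interval $[0,T^*)$. If $T^*<\infty$, then $\operatorname{diam}\operatorname{supp}\rho+1/\lambda(\rho)+\|\rho\|_{C^{m_0}}$ is unbounded.*

For constant $\phi$, local existence for super-Coulomb repulsion is due to Choi and Jeong [CJe].

*Proof.* Let $\rho$ be the solution given by Theorem 2.2 for the potential $G_n+\tilde W$. It is smooth in $x$. As long as the flow has moved $\operatorname{supp}\rho_0$ by at most $\min\{1,\lambda(\rho_0)/4L\}$, the gap is at least $\lambda(\rho_0)/2$ and the support lies in a fixed ball. Let $\chi_0\in C_c^\infty$ be a nonnegative cutoff equal to one on that ball. By (2.1),

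$$
\partial_t\rho+\nabla\cdot(\rho w)=\nabla\cdot(A\nabla\Gamma),\qquad \Gamma=G_n*\rho,\quad A=b\rho\ge0,
$$

where $b=\chi_0/\vartheta(\Phi)$ and $w=b\,(\phi*(\rho u)-\nabla\tilde W*\rho)$. Every spatial derivative of $b$ is bounded, and every spatial derivative of $w$ is bounded by a multiple of $1+\|\rho\|_{C^1}$.

For $|\alpha|=m\ge2$, the Leibniz rule and Moser's product estimate give

$$
\partial^\alpha\nabla\cdot(A\nabla\Gamma)=A\Delta\partial^\alpha\Gamma+\nabla A\cdot\nabla\partial^\alpha\Gamma+\sum_i\alpha_i\,\partial_iA\,\Delta\partial^{\alpha-e_i}\Gamma+b\nabla\Gamma\cdot\nabla\partial^\alpha\rho+R,
$$

with $\|R\|_{L^2}\le C\|\rho\|_{C^2}\|\rho\|_{H^m}$. Pair this identity with $\partial^\alpha\rho$ and treat the four main terms in turn.

- The first is bounded above by (P1), with $p=A|\xi|^2\widehat G_n$.
- The second is covered by (P2) with $j=0$.
- In the third, put $f=\partial^{\alpha-e_i}\rho$ and integrate by parts. This gives the quadratic form in $f$ of an operator with symbol $i\xi_i\,\partial_iA\,|\xi|^2\widehat G_n$ modulo $S^2$, so (P2) applies with $j=1$.
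- The fourth, like the term containing $w$, is a transport term and is handled by integration by parts.

Thus, uniformly in $n$,

$$
\frac d{dt}\|\rho\|_{H^m}^2\le C_m\big(\|\rho\|_{C^{m_0}}\big)\|\rho\|_{H^m}^2 .\tag{2.2}
$$

Taking $m>m_0+d/2$ yields a time interval independent of $n$ on which $\|\rho\|_{H^m}$ and the velocity are bounded. On this interval (2.2) bounds all Sobolev norms, and the Arzelà–Ascoli theorem provides a solution of (1.3). Smoothness in time follows from the equation and from $u=-\mathcal M^{-1}\nabla K*\rho$. Estimate (2.2) also holds with $G$ in place of $G_n$, which gives the continuation criterion. Uniqueness is proved in Remark 3.5. ∎

### 2.3 Global existence

Under the hypotheses of [FST], $T^*=\infty$ by their Theorem 2.4. For Coulomb repulsion, the density is controlled by an exact identity. It is reminiscent of the transported quantity in the one-dimensional Euler-alignment system [CCTT], but holds in every dimension.

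**Proposition 2.4.** *In Theorem 2.3, let $s=d-2\ge0$, so that $-\Delta g=c_d\delta_0$ with $c_d>0$. Then $q=\rho/\Phi$ satisfies, on the support,*

$$
(\partial_t+u\cdot\nabla)q=-c_d\,q^2+\frac{\Delta W*\rho}{\Phi}\,q .\tag{2.3}
$$

*Consequently the continuation criterion of Theorem 2.2 holds.*

*Proof.* Take the divergence of $\Phi u=\phi*(\rho u)-\nabla K*\rho$. Since $\nabla\cdot\phi*(\rho u)=-\partial_t\Phi$, we get $\partial_t\Phi+\nabla\cdot(\Phi u)=-\Delta K*\rho$. Together with the continuity equation, this gives (2.3).

If the diameter and $1/\lambda$ stay bounded on a finite time interval, then (2.3) bounds $\|\rho\|_\infty$. For $m>m_0+d/2$, the field $u=w-b\nabla G*\rho$ then satisfies

$$
\|u\|_{H^{m+1}}\le C(1+\|\rho\|_{H^m}),\qquad\|\nabla u\|_\infty\le C\log(2+\|\rho\|_{H^m}),
$$

the latter by the logarithmic estimate for singular integrals [MB, Chapter 3]. The usual inequality $\frac d{dt}\|\rho\|_{H^m}\le C(\|\nabla u\|_\infty\|\rho\|_{H^m}+\|\rho\|_\infty\|u\|_{H^{m+1}})$ now bounds $\|\rho\|_{H^m}$. ∎

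**Theorem 2.5 (Global solutions).** *Let $\phi$ be radial, positive and non-increasing, with $\int_0^\infty\phi=\infty$, and let $K$ be bounded below. Let $W=W_1+W_2$, where $\nabla W_1$ is bounded and $W_2$ is radial and non-decreasing. Then $T^*=\infty$ in each of the following cases:*

*(a) $K=W$ in Theorem 2.2;*

*(b) $K=g+W$ in Theorem 2.3, with $s=d-2$, $\sup\Delta W<\infty$ and $|\nabla\phi|\le C\phi$.*

*Proof.* Put the centre of mass at the origin. Let $R(t)$ be the radius of the smallest centred ball containing the support up to time $t$, and let $\eta=\phi(2R)$. Then $\lambda(\rho)\ge\eta$, so it suffices to bound $R$.

The energy $\frac12\iint K\rho\rho$ decreases at the rate $D_0=\int\rho\,u\cdot\mathcal A_\rho u\ge\eta\int\rho|u|^2$. Hence $\int_0^{T^*}D_0<\infty$. On the support, the Cauchy–Schwarz inequality gives

$$
\frac{|\phi*(\rho u)|}{\Phi}\le\Big(\frac{\phi*(\rho|u|^2)}\Phi\Big)^{1/2}\le\frac{C\sqrt{D_0}}\eta .
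$$

In case (b), equation (2.3) gives $q\le C/\eta$. Also $\Phi(y)\le C\Phi(x)$ for $|x-y|\le1$. Therefore

$$
|\nabla g*\rho(x)|\le C+C\sup_{|y-x|\le1}\rho(y)\le C+C\Phi(x)/\eta .
$$

At a point of the support farthest from the origin, $x\cdot\nabla W_2*\rho(x)\ge0$. It follows that $\phi(2R)\dot R\le C(1+\sqrt{D_0})$ almost everywhere. So $\int_0^{2R(t)}\phi\le C(1+t)$, which bounds $R$. ∎

This covers the potentials $x^4/4-x^2/2$ and $-\log|x|+|x|^2/2$ simulated in [FST], with their choice $\phi=\langle x\rangle^{-1}$.

## 3. Uniform bounds for the kinetic model

In this section we assume (S), and $(\rho,u)$ is a smooth solution of (1.3) on $[0,T]$ with a positive gap. For $C$ large, $K^+=K+C\langle x\rangle^\theta$ satisfies

$$
K^+\ge1,\qquad\min\{|x|,1\}\,|\nabla K|\le CK^+ .\tag{3.1}
$$

Double integrals involving $K$, $g$ or their gradients are taken over $x\ne x'$. We abbreviate $\phi=\phi(x-x')$ and $w'=w(x')$, and put $k_w(x,x')=(w-w')\cdot\nabla K(x-x')$.

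### 3.1 Dissipative solutions

**Definition 3.1.** A *dissipative solution* is a narrowly continuous family of probability measures $f_\epsilon(t)$, $0\le t\le T$, with zero initial momentum and the following properties. The quantity $\int(|x|+|v|^2)f_\epsilon+\iint|K|\rho_\epsilon\rho_\epsilon'$ is bounded in time. Either $\rho_\epsilon(t)$ has no atoms for every $t$, or it consists of $N$ distinct equal atoms for every $t$. Finally, for all $\psi(t,x),w(t,x)\in C_b^1$, the relations

$$
\frac d{dt}\int\psi\rho_\epsilon=\int(\partial_t\psi+v\cdot\nabla\psi)f_\epsilon,\tag{3.2}
$$

$$
\epsilon\frac d{dt}\int w\cdot vf_\epsilon=\epsilon\int v\cdot(\partial_tw+v\cdot\nabla w)f_\epsilon-\frac12\iint\phi\,(w-w')\cdot(v-v')f_\epsilon f'_\epsilon-\frac12\iint k_w\rho_\epsilon\rho_\epsilon',\tag{3.3}
$$

$$
\frac d{dt}\Big[\frac\epsilon2\int|v|^2f_\epsilon+\frac12\iint K\rho_\epsilon\rho_\epsilon'\Big]\le-\frac12\iint\phi\,|v-v'|^2f_\epsilon f_\epsilon'\tag{3.4}
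$$

hold after integration over $[0,t]$, for every $t\le T$.

These are the mass, momentum and energy balances of (1.2). Differential inequalities below are understood in the same integrated sense. By truncation, (3.2) extends to functions $\psi$ with bounded derivatives, and (3.3) gives conservation of momentum.

Every solution of (1.1) with distinct initial positions and zero momentum is global. Indeed, the energy inequality and (3.1) bound the velocities and exclude collisions. Its empirical measure is a dissipative solution.

Set $\sigma=N^{s/d-1}(1+\mathbf 1_{s=0}\log N)$ in the particle case and $\sigma=0$ otherwise. Write $F_K(\nu,\rho)=\frac12\iint K\,d(\nu-\rho)^{\otimes2}$, and define $F_g$ likewise.

We quote the commutator estimate of Hess-Childs, Rosenzweig and Serfaty [HRS, Theorem 1.1] in the following form. If $\nu$ is the empirical measure of $N$ distinct points, and $w\in C^{m_0}$ is supported in a fixed ball, then

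$$
\Big|\iint(w-w')\cdot\nabla g(x-x')\,d(\nu-\rho)^{\otimes2}\Big|\le C\|w\|_{C^{m_0}}\big(F_g(\nu,\rho)+C_1\sigma\big).\tag{3.5}
$$

The constants depend only on $g$, $d$, the ball and $\|\rho\|_\infty$. In particular, the last factor is nonnegative. The same inequality holds with $\sigma=0$ for atomless, compactly supported $\nu$ of finite energy. To see this, apply (3.5) to $N$ independent samples of $\nu$, take expectations, and let $N\to\infty$.

### 3.2 A moving frame and coercivity of the dissipation

Let $\lambda=\min_{[0,T]}\lambda(\rho(t))$, $r=\min\{1,\lambda/16L\}$ and $h=K*\rho$. Fix a smooth $\chi(t,x)\in[0,1]$, compactly supported in $\{\Phi>\lambda/2\}$, that equals one within distance $r$ of $\operatorname{supp}\rho(t)$. Put $\mathcal C=\operatorname{supp}\chi(t,\cdot)$. We extend $u$ to all of $\mathbb R^d$ as $-\chi\mathcal M^{-1}\nabla h$. Then

$$
\mathcal A_\rho u+\nabla h=0,\qquad\partial_t\chi=0,\qquad\nabla\chi=0\qquad\text{on }\{\chi=1\},\quad 0<t<T.\tag{3.6}
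$$

Let $f_\epsilon$ be a dissipative solution with $\operatorname{supp}\rho_\epsilon(0)$ in a fixed ball $B_{R_0}$. Its initial error is

$$
\mathcal E=\epsilon^2+\epsilon\int|v-u(0,x)|^2f_\epsilon(0)+|F_K(\rho_\epsilon(0),\rho_0)|+W_2^2(\rho_\epsilon(0),\rho_0)+\sigma .\tag{3.7}
$$

Constants may depend on $\phi,K,\rho,T,R_0$, but not on $\epsilon$, $N$ or $f_\epsilon$.

Choose a $C^1$ solution of

$$
\dot a=c:=\frac{\int\chi(t,x-a)\,(v-u(t,x-a))\,f_\epsilon}{\max\{\frac12,\int\chi(t,x-a)\rho_\epsilon\}},\qquad a(0)=0 .
$$

One exists because the right side is bounded and continuous in $(t,a)$. Put $f(t,x,v)=f_\epsilon(t,x+a(t),v)$, let $\mu$ be its spatial marginal, and set $z=v-u(t,x)$. Relations (3.2)–(3.4) hold for $f$, with $v\cdot\nabla$ replaced by $u\cdot\nabla+(z-c)\cdot\nabla$. Define

$$
\mathcal K=\frac\epsilon2\int|z|^2f,\qquad D=\frac12\iint\phi\,|z-z'|^2ff',\qquad M=\int_{\{\chi\ne1\}}\langle x\rangle^\theta d\mu .
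$$

By the superposition principle [AGS, Theorem 8.2.1], $\mu(t)$ is the law of an absolutely continuous random path $\gamma(t)$. Its velocity is the mean of $v-c$ under $f$, conditioned on $x=\gamma(t)$. Let $Y(t)$ follow the flow of $u$, where $(\gamma(0),Y(0))$ is an optimal coupling of $\rho_\epsilon(0)$ and $\rho_0$ for $W_2$. Put

$$
\mathcal T=\mathbb E\min\{|\gamma-Y|^2,r^2\}+\theta\int(1-\chi)\langle x\rangle\,d\mu .
$$

Let $\mathsf d$ be the transport distance given by $\mathsf d^2=\inf\mathbb E\min\{|X-X^*|^2,1\}$, the infimum being over couplings $(X,X^*)$. Since $|\gamma-Y|<r$ implies $\chi(t,\gamma)=1$,

$$
M+\mathbb P(|\gamma-Y|\ge r)+\mathsf d(\mu,\rho)^2\le C\mathcal T .\tag{3.8}
$$

In the next two propositions we consider times at which $\mathcal T\le\tau_0$. The constant $\tau_0$ is chosen so that $\mathbb P(|\gamma-Y|\ge r)\le\lambda/(8\|\phi\|_\infty)\le\frac18$.

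**Proposition 3.2 (Coercivity).** *We have $\int\chi(z-c)f=0$, and*

$$
\int_{\mathcal C}|z-c|^2f+\theta\int\frac{|z-c|^2}{\langle x\rangle}f\le CD,\qquad |c|\le C\Big|\int u\,d(\mu-\rho)\Big|+C\sqrt{M\mathcal K/\epsilon}.\tag{3.9}
$$

*Moreover, for $w\in C_b^1$,*

$$
\frac12\iint\phi\,(w-w')\cdot(z-z')ff'=\int_{\mathcal C}(z-c)\cdot\mathcal A_\rho w\,f+O\big(\|w\|_{C^1}\sqrt{\mathcal TD}\big).\tag{3.10}
$$

*Proof.* Since $\int\chi\,d\mu\ge\frac78$, the vector $c$ is the $\chi$-weighted mean of $z$. By conservation of momentum,

$$
\int\chi zf=-\int u\,d(\mu-\rho)-\int(1-\chi)zf,
$$

which gives the bound on $c$.

Enlarge the probability space so that it carries $v$, with $(\gamma,v)$ distributed as $f$. Let $\Omega_0=\{|\gamma-Y|<r\}$, let $\bar z$ be the mean of $z$ on $\Omega_0$, and put $Z=(z-\bar z)\mathbf 1_{\Omega_0}$. Apply Proposition 2.1(b) to $Y$ and $Z$. On $\Omega_0\times\Omega_0$ we have $\phi(Y-Y')\le\phi(\gamma-\gamma')+2Lr$. The remaining pairs contribute at most $\|\phi\|_\infty\mathbb P(\Omega_0^c)\,\mathbb E|Z|^2$. Hence

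$$
\lambda\,\mathbb E|Z|^2\le D+\big(2Lr+\|\phi\|_\infty\mathbb P(\Omega_0^c)\big)\mathbb E|Z|^2\le D+\frac\lambda4\,\mathbb E|Z|^2 .
$$

Set $\omega(x)=\mathbb E[\phi(x-\gamma)\mathbf 1_{\Omega_0}]$. Integrating $|z-\bar z|^2\le2|z-z'|^2+2|z'-\bar z|^2$ against $\phi\,\mathbf 1_{\Omega_0'}$ gives $\int\omega|z-\bar z|^2f\le CD$. On $\mathcal C$ we have $\omega\ge\Phi-Lr-\lambda/8\ge\lambda/4$. If $\theta=1$, then also $\omega\ge(C\langle x\rangle)^{-1}$ everywhere, because $\gamma$ is bounded on $\Omega_0$. It follows that $|c-\bar z|^2\le CD$, and (3.9) is proved.

In (3.10), the pairs outside $\mathcal C\times\mathcal C$ contribute $O(\|w\|_\infty\sqrt{MD})$, by the Cauchy–Schwarz inequality. By symmetry, the other pairs contribute

$$
\int_{\mathcal C}(z-c)\cdot\Big[\int_{\mathcal C}\phi\,(w-w')\,d\mu'\Big]f .
$$

By (3.8), the bracket equals $\mathcal A_\rho w+O(\|w\|_{C^1}\sqrt{\mathcal T})$, uniformly in $x$. Now use (3.9). ∎

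### 3.3 The modulated energy

For a symmetric kernel $k$, write $k_\rho(x)=\int k(x,x')\rho(x')dx'$ and

$$
\mathcal R[k]=\frac12\iint k\,\mu\mu'-\int\chi k_\rho\,d\mu+\frac12\iint k\,\rho\rho' .
$$

Call a pair $(x,x')$ *far* if at least one of its points lies in $\{\chi\ne1\}$. Put $J=\frac12\iint_{\rm far}K^+\mu\mu'$, and define the modulated energy

$$
H=\mathcal K+\mathcal R[K]+C_*(\mathcal T+\sigma).
$$

**Proposition 3.3.** *If $C_*$ is large enough, then $H\ge\mathcal K+\mathcal T+\sigma+J$. For $w$ supported in a fixed ball,*

$$
|\mathcal R[k_w]|+\big|\mathcal R[\phi\,(w-w')\cdot(u-u')]\big|\le C\|w\|_{C^{m_0}}H.\tag{3.11}
$$

*Proof.* Let $\beta=\mu(\{\chi=1\})\ge\frac78$ and $\nu=\beta^{-1}\mu|_{\{\chi=1\}}$. The measures $\nu$ and $\rho$ are supported in a fixed ball, and $W_1(\nu,\rho)\le C\sqrt{\mathcal T}$ by (3.8). Since $1-\beta\le M$, expanding the square gives

$$
\mathcal R[k]=\frac{\beta^2}2\iint k\,d(\nu-\rho)^{\otimes2}+\frac12\iint_{\rm far}k\,\mu\mu'+O\Big(M\sup_{\mathcal C}|k_\rho|\Big).\tag{3.12}
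$$

For a $C^2$ kernel, the first integral is $O(W_1(\nu,\rho)^2+\sigma)$, where $\sigma$ accounts for the diagonal.

In the particle case, $\nu$ is an empirical measure of at least $N/2$ points. So (3.5) applies to $\nu$ in both cases, after doubling $C_1$. Since $\iint_{\rm far}\langle x-x'\rangle^\theta\mu\mu'\le CM$, taking $k=K$ in (3.12) yields

$$
\mathcal R[K]=\beta^2\big(F_g(\nu,\rho)+C_1\sigma\big)+J+O(\mathcal T+\sigma).
$$

For large $C_*$, therefore, $H$ dominates the sum of the nonnegative quantities $\mathcal K$, $\mathcal T$, $\sigma$, $J$ and $\frac12(F_g(\nu,\rho)+C_1\sigma)$.

Now apply (3.12) to $k_w$. The singular part of the first integral is bounded by (3.5). The far part is $O(\|w\|_{C^1}J)$ by (3.1), and $(k_w)_\rho$ is bounded on $\mathcal C$ because $s<d$. The second kernel in (3.11) is bounded and $C^2$, so (3.12) applies to it directly. ∎

**Theorem 3.4 (Uniform bound).** *There are $\mathcal E_0,C>0$ such that, if $\mathcal E\le\mathcal E_0$, then $\mathcal T\le\tau_0$ on $[0,T]$ and*

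$$
\sup_{[0,T]}H+\int_0^TD\,dt\le C\mathcal E .
$$

*Proof.* At $t=0$ we have $\mathcal R[K]=F_K(\mu,\rho)+\int(1-\chi)h\,d\mu$. Since the initial support lies in $B_{R_0}$, we get $\mathcal T(0)+H(0)\le C\mathcal E$. We work on the maximal interval on which the continuous function $\mathcal T$ is at most $\tau_0$.

*Step 1: the transport cost.* When $|\gamma-Y|<r$, the point $\gamma$ lies in $\mathcal C$. By Jensen's inequality and (3.9), the first part of $\mathcal T$ has derivative at most $C\mathcal T+C\sqrt{\mathcal TD}$. If $\theta=1$, the derivative of the second part is at most

$$
CM+C\int_{\{\chi\ne1\}}|z-c|f\le CM+C\sqrt{MD}.
$$

Hence $\dot{\mathcal T}\le C\mathcal T+C\sqrt{\mathcal TD}$.

*Step 2: the energy.* Combine (3.4), relation (3.3) with $w=u$, and relation (3.2) with $\psi=|u|^2/2$. This gives

$$
\frac d{dt}\Big[\mathcal K+\frac12\iint K\mu\mu'\Big]\le-D-\frac12\iint\phi\,(u-u')\cdot(z-z')ff'+\frac12\iint k_u\mu\mu'-I,
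$$

where $I=\epsilon\int z\cdot\big(\partial_tu+(u+z-c)\cdot\nabla u\big)f$.

Next, $(\partial_t+u\cdot\nabla)h=(k_u)_\rho$. Using (3.6), we find

$$
\frac d{dt}\int\chi h\,d\mu=\int\chi(k_u)_\rho\,d\mu+\int(z-c)\cdot\nabla(\chi h)f+O(M),\qquad\frac d{dt}\iint K\rho\rho'=\iint k_u\rho\rho' .
$$

Together with (3.10), these relations give

$$
\frac d{dt}\big(\mathcal K+\mathcal R[K]\big)\le-D+\mathcal R[k_u]-\int_{\mathcal C}(z-c)\cdot\big(\mathcal A_\rho u+\nabla(\chi h)\big)f-I+C\mathcal T+C\sqrt{\mathcal TD}.
$$

The field $\mathcal A_\rho u+\nabla(\chi h)$ is bounded and vanishes on $\{\chi=1\}$, so the integral is $O(\sqrt{MD})$. Also $|\mathcal R[k_u]|\le CH$ by (3.11). The integrand of $I$ is supported in $\mathcal C$, so (3.9) yields

$$
|I|\le C\epsilon\big(\sqrt D+|c|\big)+C\sqrt{\epsilon\mathcal KD},\qquad \epsilon|c|\le C\epsilon\sqrt{\mathcal T}+C\sqrt{\epsilon M\mathcal K}\le C(\epsilon^2+H).
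$$

*Step 3: conclusion.* By Young's inequality,

$$
H(t)+\frac12\int_0^tD\le H(0)+C\int_0^t(H+\epsilon^2).
$$

Gronwall's lemma gives the stated bound. If $\mathcal E_0$ is small, this bound keeps $\mathcal T$ strictly below $\tau_0$, so the interval is all of $[0,T]$. ∎

**Remark 3.5.** Let $(\tilde\rho,\tilde u)$ be a second smooth solution with initial density $\rho_0$. Then $\tilde\rho\,\delta(v-\tilde u)$ satisfies (3.2)–(3.4) with $\epsilon=0$. The proof above applies with $\mathcal K=I=\mathcal E=0$, and does not need the bound on $c$. It shows that $\tilde\rho(t)$ is a translate of $\rho(t)$. Their centres of mass agree, so they coincide. This completes the proof of Theorem 2.3.

## 4. The zero-inertia limit

We now prove the two convergence theorems. The first uses only Section 2.1.

### 4.1 Regular potentials

**Theorem 4.1 (Convergence for regular potentials).** *Assume (R). Let $f_0$ be a compactly supported probability measure with zero momentum, whose spatial marginal $\rho_0$ has $\phi$-connected support. Fix $T<T^*$ and let $\lambda=\min_{[0,T]}\lambda(\rho(t))$.*

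*For all small $\epsilon$, the solution of (1.2) transported by its characteristics $(x_\epsilon,v_\epsilon)$ exists on $[0,T]$. If $x(t)$ is the trajectory of (1.3) with the same initial position, then, uniformly over $\operatorname{supp}f_0$ and $t\le T$,*

$$
|x_\epsilon(t)-x(t)|\le C\epsilon,\qquad|v_\epsilon(t)-u(t,x(t))|\le C\big(\epsilon+e^{-\lambda t/4\epsilon}\big).
$$

*In particular, $W_\infty(\rho_\epsilon(t),\rho(t))\le C\epsilon$.*

*Proof.* Regard the characteristics as random variables on the probability space $(\operatorname{supp}f_0,f_0)$. They solve

$$
\dot X_\epsilon=V_\epsilon,\qquad\epsilon\dot V_\epsilon=-\mathcal A_{X_\epsilon}V_\epsilon+F[X_\epsilon].
$$

This is a locally Lipschitz equation in $L^\infty$, and its solution continues as long as $X_\epsilon$ is bounded. Let $X$ be the limiting flow. Its velocity $\dot X$ is Lipschitz in time with values in $L^\infty$, by the proof of Theorem 2.2.

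Put $\xi=\|X_\epsilon-X\|_\infty$ and $Z=V_\epsilon-\dot X$, which has mean zero. As long as $\xi\le\min\{1,\lambda/4L\}$, the law of $X_\epsilon$ has gap at least $\lambda/2$, and

$$
\epsilon\dot Z+\mathcal A_{X_\epsilon}Z=F[X_\epsilon]-F[X]-(\mathcal A_{X_\epsilon}-\mathcal A_X)\dot X-\epsilon\ddot X=O(\xi+\epsilon)\quad\text{in }L^\infty .
$$

Proposition 2.1(b) and the lower bound on $\Phi$ give, respectively,

$$
\epsilon\frac d{dt}\|Z\|_2\le-\frac\lambda2\|Z\|_2+C(\xi+\epsilon),\qquad\epsilon\,\partial_t|Z|\le-\frac\lambda2|Z|+\|\phi\|_\infty\|Z\|_2+C(\xi+\epsilon).
$$

So $y=|Z|+4\lambda^{-1}\|\phi\|_\infty\|Z\|_2$ satisfies $\epsilon\dot y\le-\lambda y/4+C(\xi+\epsilon)$. Hence

$$
\|Z(t)\|_\infty\le Ce^{-\lambda t/4\epsilon}+\frac C\epsilon\int_0^te^{-\lambda(t-\tau)/4\epsilon}(\xi(\tau)+\epsilon)\,d\tau .\tag{4.1}
$$

Integrating in time gives $\xi(t)\le C\epsilon+C\int_0^t\xi$, and so $\xi\le C\epsilon$. For small $\epsilon$, the restriction on $\xi$ therefore holds throughout $[0,T]$. The velocity estimate follows from (4.1). ∎

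### 4.2 Riesz potentials

**Theorem 4.2 (Convergence for Riesz potentials).** *Let $(\rho,u)$ be the solution from Theorem 2.3, and fix $T<T^*$ and $R_0>0$. There are an integer $m=m(d)$ and a constant $C$ with the following property. Let $f_\epsilon$ be any dissipative solution on $[0,T]$ with $\operatorname{supp}\rho_\epsilon(0)\subset B_{R_0}$. Define $\mathcal E$ by (3.7), and set*

$$
\mathcal E_1=\epsilon+\mathcal E+\|\rho_\epsilon(0)-\rho_0\|_{H^{-m}} .
$$

*Then there is a translation $a(t)$ such that, for all $t\le T$,*

$$
\mathsf d\big(\rho_\epsilon(t,\cdot+a(t)),\rho(t)\big)\le C\sqrt{\mathcal E},\qquad\big\|\rho_\epsilon(t,\cdot+a(t))-\rho(t)\big\|_{H^{-m}}\le C\mathcal E_1,\tag{4.2}
$$

$$
|a(t)|\le C\min\{\sqrt{\mathcal E},\mathcal E_1\}+C\mathcal E/\sqrt\epsilon,\tag{4.3}
$$

$$
\int_0^T\!\!\int\min\{|v-u(t,x)|^2,1\}\,f_\epsilon\,dt\le C(\mathcal E+\mathcal E^2/\epsilon).\tag{4.4}
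$$

*Under (F), the estimates (4.2) hold with $a=0$.*

*Proof.* If $\mathcal E>\mathcal E_0$, all the assertions are trivial with $a=0$, provided $m>d/2$. Otherwise take the translation of Section 3. Theorem 3.4 gives the first bound in (4.2). By (3.9) it also gives $|c|^2\le C(\mathcal E+\mathcal E^2/\epsilon)$. Since

$$
\int\min\{|z|^2,1\}f\le M+CD+2|c|^2
$$

and $u$ is Lipschitz, (4.4) follows. We prove the remaining assertions in three steps.

*Step 1: the adjoint problem.* To a function $\psi(t,x)$ associate

$$
p=\int\rho\nabla\psi,\qquad w=\chi\mathcal M^{-1}(\nabla\psi-p),\qquad \ell=-K*\nabla\cdot(\rho w)-\int\phi\;w'\cdot(u-u')\,\rho'\,dx' .
$$

Fix $t_1\le T$ and $\psi_1$ with $\|\psi_1\|_{H^m}\le1$. We claim that there is a function $\psi$ on $[0,t_1]$ with $\psi(t_1)=\psi_1$ and

$$
(\partial_t+u\cdot\nabla)\psi=\ell\ \text{ on }\{\chi=1\},\qquad\|\psi\|_{H^m}+\|\partial_t\psi\|_{H^{m-2}}\le C.\tag{4.5}
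$$

By (2.1), $\rho w=A\nabla\psi+A(\phi*(\rho w)-p)$, where $A=\rho/\vartheta(\Phi)\ge0$ is smooth and compactly supported. Hence

$$
\ell=-G*\nabla\cdot(A\nabla\psi)+\mathcal S\psi,
$$

where the linear operator $\chi\mathcal S$ maps $H^1$ boundedly into every $H^j$, continuously in time. It therefore suffices to solve, backward in time,

$$
\partial_t\psi+u\cdot\nabla\psi=-G*\nabla\cdot(A\nabla\psi)+\chi\mathcal S\psi .
$$

With $G_n$ in place of $G$, this is a bounded perturbation of a transport equation, and so is solvable in $H^m$. After conjugation by $(1-\Delta)^{m/2}$, the operator $-G_n*\nabla\cdot(A\nabla\,\cdot)$ has symbol $A|\xi|^2\widehat G_n+ip_1+p_0$. Here $p_1\in S^1$ is real and $p_0\in S^0$, uniformly in $n$. By (P1) and (P2),

$$
\frac d{dt}\|\psi\|_{H^m}^2\ge-C\|\psi\|_{H^m}^2 .
$$

Letting $n\to\infty$ proves the claim. We choose $m$ so large that $\psi$ and $w$ are bounded in $C^1_{t,x}$, and $w$ is bounded in $C^{m_0}_x$.

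*Step 2: the weak error.* Consider the force term in (3.3),

$$
\mathcal F=\frac12\iint\phi\,(w-w')\cdot(z-z')ff'+\frac12\iint k\,\mu\mu',\qquad k=k_w+\phi\,(w-w')\cdot(u-u').
$$

We have $k_\rho=w\cdot(\mathcal A_\rho u+\nabla h)+\ell$, which equals $\ell$ on $\{\chi=1\}$ by (3.6). By symmetry,

$$
\int\ell\rho=\iint k\rho\rho'=2\int w\cdot(\mathcal A_\rho u+\nabla h)\rho=0 .
$$

Thus (3.10) and (3.11) give

$$
\mathcal F=\int_{\mathcal C}(z-c)\cdot\mathcal A_\rho w\,f+\int\chi\ell\,d\mu+O(H+D).\tag{4.6}
$$

On the other hand, (4.5) and $\int\ell\rho=0$ imply

$$
\frac d{dt}\int\chi\psi\,d(\mu-\rho)=\int\chi\ell\,d\mu+\int_{\mathcal C}(z-c)\cdot\big(\nabla(\chi\psi)-\chi p\big)f+O(M).
$$

The term $\chi p$ could be inserted because $\int\chi(z-c)f=0$. On $\{\chi=1\}$ we have $\nabla(\chi\psi)-\chi p=\mathcal A_\rho w$, and elsewhere both sides are bounded. Comparing with (4.6), we obtain

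$$
\frac d{dt}\int\chi\psi\,d(\mu-\rho)=\mathcal F+O(H+D).\tag{4.7}
$$

The momentum balance (3.3) shows that

$$
\Big|\int_0^{t_1}\mathcal F\,dt\Big|\le C\epsilon\sup_t\Big(1+\int|v|^2f+|c|^2\Big)\le C(\epsilon+\mathcal E).
$$

Integrate (4.7) and use Theorem 3.4. Since $\int(1-\chi)\psi_1\,d\mu=O(M)$, we conclude that

$$
\Big|\int\psi_1\,d(\mu-\rho)(t_1)\Big|\le C\mathcal E_1 .
$$

This is the second bound in (4.2).

*Step 3: the translation.* By (4.2), every fixed smooth, compactly supported test function sees an error $O(\min\{\sqrt{\mathcal E},\mathcal E_1\})$. Inserting this in (3.9) proves (4.3).

Under (F), we have $\int(1-\chi)|x|\,d\mu\le C(M+J)\le C\mathcal E$. The centres of mass of $\rho_\epsilon$ and $\rho$ are conserved, so

$$
a(t)=\int x\,d(\mu-\rho)(0)-\int x\,d(\mu-\rho)(t).
$$

Splitting $x=\chi x+(1-\chi)x$ gives $|a|\le C\min\{\sqrt{\mathcal E},\mathcal E_1\}$. Translating $\rho$ by $a$ changes it by $O(|a|)$ in both $\mathsf d$ and $H^{-m}$. Hence (4.2) holds with $a=0$. ∎

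**Corollary 4.3.** *In Theorem 4.2, suppose that $\rho_\epsilon(0)=\rho_0$.*

*(a) If $\int|v|^2f_\epsilon(0)\le C$, then $\sup_t\|\rho_\epsilon-\rho\|_{H^{-m}}$ is $O(\epsilon)$ under (F), and $O(\sqrt\epsilon)$ in general. The left side of (4.4) is $O(\epsilon)$.*

*(b) If $\int|v-u(0,x)|^2f_\epsilon(0)\le C\epsilon$, then $\sup_t\mathsf d(\rho_\epsilon,\rho)=O(\epsilon)$, whether or not (F) holds.*

*Proof.* In the two cases, $\mathcal E\le C\epsilon$ and $\mathcal E\le C\epsilon^2$ respectively. ∎

**Remark 4.4.** Theorem 4.2 is unconditional for the particle system (1.1). Under (F), it gives the joint mean-field and zero-inertia limit with no relation between $N$ and $\epsilon$. The constants do not depend on $N$. So when the initial discretization errors vanish as $N\to\infty$, the bounds of Corollary 4.3 pass to every mean-field limit point at fixed $\epsilon$.

## 5. Sharpness

We first show that the rate $\epsilon$ cannot be improved, whatever the potential and the influence function.

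**Proposition 5.1.** *Consider a fixed datum $f_0$ in Theorem 4.1 or Corollary 4.3(a), and let $j_0=\int vf_0\,dv$. If $\nabla\cdot(j_0-\rho_0u(0))\ne0$, there are $\psi\in C_c^\infty$ and $c_0>0$ such that, for all small $\epsilon$,*

$$
\sup_{t\le T}\Big|\int\psi\,d(\rho_\epsilon-\rho)\Big|\ge c_0\epsilon .
$$

*Proof.* Choose $\psi$ with $\int\nabla\psi\cdot(j_0-\rho_0u(0))=1$. The integrals $\int|v|^2f_\epsilon$ are uniformly bounded, by Theorem 4.1 or Theorem 3.4. So are the integrals $\iint|k_{\nabla\psi}|\rho_\epsilon\rho_\epsilon'$. Under (R) this follows from the bound on the support, and under (S) from (3.1) and (3.4).

Relation (3.3), which also holds under (R), now gives $|\int\nabla\psi\cdot v\,(f_\epsilon(t)-f_0)|\le Ct/\epsilon$. By (3.2), at time $t=\tau\epsilon$,

$$
\int\psi\,d(\rho_\epsilon-\rho)=\tau\epsilon+O(\tau^2\epsilon).
$$

Fix $\tau$ small. ∎

The next example concerns the time interval and the connectivity hypothesis.

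**Proposition 5.2.** *Let $\phi$ be radial and non-increasing, with $t_0=\int_1^\infty\phi<\infty$. Let $K$ be smooth and radial, with $K'(r)=-1$ for $r\ge1$. Let $f_0$ consist of two equal atoms at rest, at distance one. Then all the mass of $\rho_\epsilon(t)$ escapes to infinity as $\epsilon\to0$, for every $t>t_0$. If $\phi(1)>0$, then $T^*=t_0$. If $\phi(1)=0$, the initial support is not $\phi$-connected and $t_0=0$.*

*Proof.* The distance between the atoms solves $\epsilon\ddot r+\phi(r)\dot r=1$, so $\dot r\ge0$. Integration gives

$$
\epsilon\dot r=t-\int_1^r\phi\ge t-t_0 .
$$

Hence $r(t)\ge(t-t_0)^2/2\epsilon$ for $t>t_0$, while the centre of mass stays fixed. If $\phi(1)>0$, the solution of (1.3) is determined by $\int_1^r\phi=t$, and it ends at $t_0$. ∎

Thus Theorem 4.1 can fail beyond $T^*$, and it can fail immediately without connectivity. The slow-decay condition of [FST] is necessary for convergence at all times for every $K$ with $\nabla K\in W^{1,\infty}$. It is not needed for convergence up to $T^*$.

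Three questions remain open under (S). For ill-prepared data, we do not know whether the rate $\epsilon$ holds in the transport distance $\mathsf d$, where we obtain $\sqrt\epsilon$. We do not know whether the translation in (4.2) can be omitted for solutions of (1.2) when (F) fails. Finally, we have proved global existence for (1.3) only for the Coulomb singularity.
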